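# Exact Size of Conditional Error Bars in Spectral Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pointwise error bars on a spectral density $s(\omega)$ restored from a noisy imaginary-time correlator are finite only if extra features are forbidden. We derive their exact size in the limit of small noise, at zero and at finite temperature. At a smooth peak they equal $+|s''|h^2/12$ and $-|s''|h^2/24$, and the peak position is fixed to $\pm h/2$, with the resolution $h$ given in closed form. The same $h$ determines the width of the positivity bounds on smeared spectra. No method with valid error bars can improve these constants.

---

An imaginary-time correlator $g(\tau)$ is related to its spectral density $s(\omega)\ge 0$ by

$$g(\tau)=\int v(\omega)\,e^{-\omega\tau}s(\omega)\,d\omega . \tag{1}$$

In the ground state, $\omega\ge0$ and $v=1$. For fermions at temperature $1/\beta$, $\omega$ is any real number and $v=1/(1+e^{-\beta\omega})$. Rapid oscillations of $s$ leave almost no trace in $g$, so noisy data are compatible with many spectra. The question is how far these can be from the exact one, $s_e$.

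Stochastic optimization [1] and maximum entropy [2] select a preferred spectrum. The method of consistent constraints (MCC) of Prokof'ev and Svistunov [3], developed further in Ref. [4], finds a smooth spectrum without sacrificing the fit and equips it with *conditional* error bars. The spectrum is pulled at one frequency until $\chi^2$ doubles or the sign pattern of $s''$ changes. This tests one family of deformations and does not exclude larger ones.

Rigorous bounds follow from positivity by convex optimization [5–8], and their statistical calibration has been studied recently [9,10]. They concern smeared spectra and are evaluated numerically for each data set. In statistics, shape constraints are known to give confidence bounds [11–13], and the least number of features compatible with the data is a one-sided confidence bound on the true number [11]. Singular-value analysis shows that the resolution of Laplace inversion improves logarithmically with precision and benefits from bounded support [14,15]. To our knowledge, the asymptotic size of neither the conditional bars nor the positivity bounds has been determined.

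Here we determine both, with exact constants, and prove that they are optimal among all methods. The key step shows that noisy data are asymptotically equivalent to a definite number of exact moments in a suitable conformal variable. The extremal spectra are then combs of spacing $h$. We state the results first and prove them in the second half of the Letter.

*Setting.* The data are $g(\tau_n)$, $n=0,\dots,M-1$, plus Gaussian noise with known covariance $\Sigma$. In the ground-state case $\tau_n=na$ with $a$ fixed. In the thermal case $\tau_n=n\beta/(M-1)$. We let $\sigma\to0$, write $L=\ln(1/\sigma)$, and assume that all eigenvalues of $\Sigma$ are $\sigma^{2+o(1)}$. We also assume $M/L\to\infty$ and $\ln M=o(L)$, so that the noise, rather than the grid, limits the resolution.

A spectrum $s\ge0$ with residual vector $\mathbf r$ is *consistent* if

$$\chi^2[s]\equiv M^{-1}\,\mathbf r^{T}\Sigma^{-1}\mathbf r\le 2 . \tag{2}$$

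By the Chernoff bound, $s_e$ is consistent with probability at least $1-(2/e)^{M/2}$. The event $\chi^2[s_e]\le3/2$ also has probability tending to one. Theorems 1 and 2 hold uniformly over the data in this event.

Let $k(s)$ be the least number of *junctions* $t_1\le\dots\le t_k$ such that $s$ is alternately convex and concave on the open intervals they cut out. Intervals may be empty. Cusps and jumps are allowed at junctions, where $s$ is assigned its right limit. We use the following global form of the MCC prescription.

1. Find the least value $\hat k$ of $k(s)$ over consistent spectra. Call a consistent spectrum *smoothest* if $k(s)=\hat k$.
2. Let $s_+$ and $s_-$ be the supremum and infimum of $s(\omega_*)$ over all smoothest spectra.

The junction positions are free. For fixed positions, both steps are convex problems. At any noise level, $\hat k\le k(s_e)$ whenever $s_e$ is consistent.

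We assume that $s_e$ is integrable, vanishes outside an interval $E=(\Delta,\Lambda)$ containing $\omega_*$, and has a positive lower bound on each compact subset of $E$. In the ground-state case $0\le\Delta<\Lambda\le\infty$, and in the thermal case $E$ is bounded. The protocol is not told $E$.

The resolution at $\omega_*$ in the ground-state case is

$$h=\frac{2\pi K(w_\Delta/w_\Lambda)}{L}\sqrt{(w_*^2-w_\Delta^2)\Big(1-\frac{w_*^2}{w_\Lambda^2}\Big)}\;\cosh^2\frac{a\omega_*}{2}. \tag{3}$$

Here $w_\Delta,w_*,w_\Lambda$ are the values of $w=(2/a)\tanh(a\omega/2)$ at $\Delta,\omega_*,\Lambda$, and $K$ is the complete elliptic integral of the first kind with the indicated modulus. In the thermal case,

$$h=\frac{2\pi\ln L}{L}\sqrt{(\omega_*-\Delta)(\Lambda-\omega_*)} . \tag{4}$$

*Main results.* The first theorem concerns pointwise bars. Its hypothesis holds, for example, for finite sums of Gaussians or Lorentzians restricted to $E$.

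**Theorem 1.** *Let $s_e$ be $C^2$ on $E\setminus Z$, where $Z$ is finite and $\omega_*\notin Z$. Suppose that on each compact subset of $E$ one has $|s_e''(\omega)|\ge c\prod_{z\in Z}|\omega-z|^p$ off $Z$, for some $c,p>0$. Then $\hat k=k(s_e)$ for small $\sigma$. If $s_e''(\omega_*)<0$, then*

$$\begin{aligned}s_+-s_e(\omega_*)&=\big[\tfrac1{12}+o(1)\big]\,|s_e''(\omega_*)|\,h^2,\\ s_e(\omega_*)-s_-&=\big[\tfrac1{24}+o(1)\big]\,|s_e''(\omega_*)|\,h^2 .\end{aligned}\tag{5}$$

*If $s_e''(\omega_*)>0$, the two constants are interchanged. If $\omega_*$ is a maximum of $s_e$, the extreme positions of the corresponding maximum among smoothest spectra are $\omega_*\pm[\frac12+o(1)]h$.*

The shape condition is necessary. With two more junctions one could insert a spike of width $\delta\to0$ and height $\delta^{-1/2}$, which gives $s_+=\infty$.

The second theorem assumes only positivity and allows the competing spectra to be measures, as in Refs. [6–8]. Let $f(x)=\psi(x^2)$, with $\psi$ completely monotone on $[0,\infty)$ and $\int f=1$. Lorentzians and Gaussians are of this form. Define

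$$S[s]=\int\frac1\gamma f\Big(\frac{\omega-\omega_*}{\gamma}\Big)s(\omega)\,d\omega,\qquad \Theta_\varphi=\frac1\lambda\sum_{j\in\mathbb Z}f\Big(\frac{j+\varphi}{\lambda}\Big). \tag{6}$$

**Theorem 2.** *Let $s_e$ be continuous at $\omega_*$, and let $\gamma=\lambda h$ with $\lambda>0$ fixed. Over all consistent spectra,*

$$\sup S\to s_e(\omega_*)\,\Theta_0,\qquad \inf S\to s_e(\omega_*)\,\Theta_{1/2}. \tag{7}$$

The third theorem shows that these widths are a property of the data and not of the protocol.

**Theorem 3.** *Let $I$ be any interval computed from the data that contains $s(\omega_*)$ with probability at least $1-\alpha$ for every true spectrum $s$ with $k(s)\le k(s_e)$. Assume the hypotheses of Theorem 1 and fix $\epsilon>0$. For data generated by $s_e$, with probability at least $1-2\alpha-o(1)$, $I$ contains the leading-order interval of Theorem 1 contracted toward $s_e(\omega_*)$ by the factor $1-\epsilon$. The analogous statement holds for the peak position. It also holds for the interval of Theorem 2 if coverage is required for all positive spectra.*

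*Illustrative examples.* For a ground-state continuum with $\Lambda=\infty$, the limit $a\to0$ of Eq. (3) is

$$h=\frac{\pi^2\sqrt{\omega_*^2-\Delta^2}}{\ln(1/\sigma)} . \tag{8}$$

At $\Delta=0$ this is the shortest wavelength that survives the noise in the eigenfunction analysis of Ref. [14]. A gap improves the resolution even when its location is unknown.

At the top of a Gaussian peak with standard deviation $\Gamma$, the relative bars are $+h^2/(12\Gamma^2)$ and $-h^2/(24\Gamma^2)$. Reference [3] observed asymmetric bars and attributed them to the broadening of the reference solution. Equation (5) shows that an asymmetry of exactly $2:1$ remains when the bars are measured from the exact spectrum.

For Lorentzian smearing of half-width $\gamma$, Eq. (7) gives the interval

$$s_e(\omega_*)\,\big[\tanh(\pi\gamma/h),\ \coth(\pi\gamma/h)\big].$$

For Gaussian smearing of standard deviation $\gamma$, the two factors are $1+2\sum_{m\ge1}(\mp1)^m e^{-2\pi^2m^2\gamma^2/h^2}$. A total relative width of one percent thus requires $\gamma\approx0.95h$ in the first case and $\gamma\approx0.55h$ in the second.

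*Charts.* We now turn to the proofs. A small $\epsilon>0$ is held fixed while $\sigma\to0$ and is sent to zero at the end. Constants $c$ may depend on $\epsilon$. The signs $\simeq$ and $\lesssim$ mean equality and inequality up to terms that are $O(L^{-m})$ for every $m$, uniformly over consistent spectra. We write $u=s-s_e$.

A *chart* is an increasing function $\xi(\omega)$ together with an integer $N$. Where $|\xi|\le1$ we put $\xi=-\cos\theta$ with $0\le\theta\le\pi$. The spacing of the chart is

$$H=\frac{2\pi}{N\theta'(\omega_*)} .$$

In the ground-state case, put $y=e^{-a\omega}$ and choose $\rho\ge1$. The function $w=(2/a)(\rho-y)/(\rho+y)$ maps the disc $|y|<\rho$ onto $\operatorname{Re}w>0$. At $\rho=1$ it is the variable of Eq. (3). For $0<w_1<w_2$, let $K=K(w_1/w_2)$, let $K'$ be the complementary integral, and set

$$\theta=\frac{\pi w_2}{K'}\int_{w_1}^{w}\frac{dx}{\sqrt{(x^2-w_1^2)(w_2^2-x^2)}},\qquad \eta=\frac{\pi K}{K'} .$$

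This Schwarz–Christoffel integral maps the first quadrant onto the rectangle $0<\operatorname{Re}\theta<\pi$, $0<\operatorname{Im}\theta<\eta$. By reflection, $\xi=-\cos\theta$ maps the disc $|y|<\rho$ conformally onto the ellipse with foci $\pm1$ and semiaxis sum $e^\eta$. Differentiation gives

$$\frac{2\pi\eta}{L\theta'(\omega)}=\frac{2\pi K}{L\,w'(\omega)}\sqrt{(w^2-w_1^2)(1-w^2/w_2^2)} . \tag{9}$$

At $\omega_*$ this tends to Eq. (3) as $\rho\to1$, $w_1\to w_\Delta$ and $w_2\to w_\Lambda$, including when $w_\Delta=0$. Thus $N\approx L/\eta$ corresponds to $H\approx h$.

In the thermal case, $\xi$ will be affine in $\omega$, exactly or asymptotically, and will map approximately $E$ onto $[-1,1]$. Then $N\approx L/\ln L$ corresponds to $H\approx h$.

We use two bounds due to Bernstein [16]. A polynomial of degree $N$ bounded by 1 on $[-1,1]$ is bounded by $r^N$ in the ellipse with semiaxis sum $r$. A function analytic and bounded by 1 in that ellipse has Chebyshev coefficients of modulus at most $2r^{-j}$.

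*What the data determine.*

**Lemma 1.** *There is a chart for which $H/h$ converges to a number $1+O(\epsilon)$ and every consistent spectrum satisfies*

$$\int\zeta\,e^{ij\theta}u\,d\omega\simeq0,\qquad |j|\le N. \tag{10}$$

*Here $\zeta$ is any smooth function supported in a fixed small neighborhood of $\omega_*$. The estimate is uniform over families of $\zeta$ with bounded derivatives of each order. Moreover, $u\to0$ against every continuous function of compact support.*

*Proof.* Both $s$ and $s_e$ obey Eq. (2), so their correlators differ by at most $\sigma^{1-o(1)}$ at each $\tau_n$. Their total weights, $g(0)$ in the ground-state case and $g(0)+g(\beta)$ in the thermal case, are therefore bounded.

We first find $\xi$ and $N_0$ such that $|\xi|\le1-\delta$ on $E$ for a fixed $\delta>0$, and

$$\Big|\int P(\xi)\,v\,u\,d\omega\Big|\le\sigma^{\epsilon-o(1)} \tag{11}$$

for every polynomial $P$ of degree at most $N_0$ bounded by 1 on $[-1,1]$.

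In the ground-state case, take $\rho$ slightly above 1 and $[w_1,w_2]$ slightly larger than the image of $E$, so that Eq. (9) is within a factor $1\pm\epsilon$ of $h$. Put $N_0=\lfloor(1-\epsilon)L/\eta\rfloor$. The bounds of Bernstein and Cauchy give $P(\xi)=\sum_n c_ny^n$ with $|c_n|\le\sigma^{-1+\epsilon}\rho^{-n}$. The terms with $n<M$ are controlled by the data. The remaining terms contribute $O(\sigma^{-1}\rho^{-M})$, which is smaller than any power of $\sigma$ because $M/L\to\infty$. This proves Eq. (11).

In the thermal case, put $N_0=\lfloor(1-\epsilon)L/\ln L\rfloor$. Choose a multiple $a'$ of the grid step between $\beta/(2N_0)$ and $\beta/N_0$. Let $\xi=c_0+c_1e^{-a'\omega}$ map a slightly enlarged $E$ onto $[-1,1]$. Then $|c_0|+|c_1|=O(N_0)$, and $\xi$ converges to an affine function, with all derivatives, on compact sets. The function $P(\xi)$ is a combination of the measured exponentials $e^{-ja'\omega}$, $j\le N_0$. The moduli of its coefficients sum to at most $(cN_0)^{N_0}=\sigma^{-1+\epsilon-o(1)}$, which again proves Eq. (11).

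Positivity now removes the region $|\xi|>1$. Let $m=\lfloor(1-\epsilon)N_0/2\rfloor$ and $l=\lfloor\epsilon N_0/2\rfloor$. With $T_m$ the Chebyshev polynomial, set

$$\Pi=T_m(\xi)^2\,\xi^{2l}\ge0 .$$

Since $\Pi\le(1-\delta)^{2l}$ on $E$, Eq. (11) gives $\int\Pi\,v\,s\,d\omega\simeq0$. For $|\xi|\ge1$ and $j\le2m$ we have $|T_j|\le T_{2m}\le2\Pi$. Hence the weight $\int_{|\xi|>1}vs\,d\omega$ is negligible, and Eq. (11) applied to $T_j$ gives

$$\int_{|\xi|\le1}\cos(j\theta)\,v\,u\,d\omega\simeq0,\qquad j\le2m. \tag{12}$$

Weak convergence follows from the Weierstrass theorem.

Finally, take $N=\lfloor2m(1-\epsilon)\rfloor$ and expand $\zeta e^{ij\theta}/v$ in a cosine series on $[0,\pi]$. Its coefficient of order $j'$ decays faster than any power of $\big|j'-|j|\big|$. The terms with $j'\le2m$ are covered by Eq. (12), and the sum of the others is negligible. ∎

**Lemma 2.** *Under the hypotheses of Theorem 1 and for small $\sigma$, every consistent $s$ has $k(s)\ge k(s_e)$. If equality holds, $s$ is concave on a fixed neighborhood of $\omega_*$ when $s_e''(\omega_*)<0$, and convex there when $s_e''(\omega_*)>0$.*

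*Proof.* Take any sequence of consistent spectra with $\sigma\to0$ and $k(s)\le k(s_e)$. Pass to a subsequence along which $k(s)$ and the type of the first piece are constant and the junctions converge on the extended axis. By weak convergence, $s_e''$ has, as a distribution, the corresponding sign on each limiting interval. These intervals therefore form an admissible partition for $s_e$. It follows that $k(s)=k(s_e)$ and that the partition is minimal.

Let $U\subset E\setminus Z$ be a compact neighborhood of $\omega_*$ on which, say, $s_e''<0$. Suppose a limiting junction lies in $U$. The nonempty pieces on both sides of it must be concave, so an even number of junctions coincide there. Since $s_e$ is concave across this point, they can all be deleted, contradicting minimality. Hence $U$ eventually lies inside a concave piece of $s$. The sequence was arbitrary, which proves the lemma. ∎

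*Upper bounds.* Let $B_1(t)=t-\frac12$ and $B_2(t)=t^2-t+\frac16$ on $[0,1)$, extended with period 1. For a periodic function $F$, let $\langle F\rangle$ be its mean and

$$Q_\varphi F=\frac1N\sum_{j=0}^{N-1}F\Big(\frac{j+\varphi}{N}\Big).$$

The next lemma is the classical Markov–Stieltjes construction [17]. Its instances for $B_2$ and for Gaussian mixtures belong to Beurling–Selberg theory [18,19].

**Lemma 3.** *Let $F(t)=\Psi(\cos2\pi t)$, where $\Psi$ is continuous on $[-1,1]$ and all its derivatives of order at least 1 are non-negative inside. Then there are trigonometric polynomials $P_\pm$ of degree below $N$ with*

$$P_-\le F\le P_+,\qquad \langle P_+\rangle=Q_0F,\qquad \langle P_-\rangle=Q_{1/2}F .$$

*Proof.* Interpolate $\Psi$ by a polynomial of degree below $N$ at the nodes $z_j=\cos[2\pi(j+\varphi)/N]$, $0\le j<N$, counted with multiplicity. For $\varphi=0$ or $1/2$, interior nodes are double and nodes at $\pm1$ are simple. The remainder is $\Psi^{(N)}(\tilde z)\prod_j(z-z_j)/N!$ for some interior point $\tilde z$. It is non-positive for $\varphi=0$, when $z=1$ is a node, and non-negative for $\varphi=1/2$, when it is not. The means follow because $Q_\varphi$ is exact on trigonometric polynomials of degree below $N$. ∎

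The lemma applies to $B_2$. Indeed, with $z=\cos2\pi t$,

$$B_2=\pi^{-2}\arcsin^2\sqrt{(1+z)/2}-\tfrac1{12},$$

and the first term is a power series in $1+z$ with positive coefficients. Direct summation gives $\langle B_2\rangle=0$ and $Q_\varphi B_2=B_2(\varphi)/N^2$, so

$$\langle P_+\rangle=\frac1{6N^2},\qquad \langle P_-\rangle=-\frac1{12N^2}. \tag{13}$$

For $B_1$ we use Vaaler's theorem [20]: there are trigonometric polynomials of degree below $N$ with $P_-\le B_1\le P_+$ and $\langle P_\pm\rangle=\pm1/(2N)$. In all cases $\langle|P_\pm-F|\rangle\le2\sup|F|$, so the Fourier coefficients of $P_\pm$ are at most $3\sup|F|$ in modulus.

Take the chart of Lemma 1 and set $t=[\theta-\theta(\omega_*)]/2\pi$, so that $t'(\omega_*)=1/(NH)$. Let $\zeta\ge0$ be a cutoff. Suppose that two measures $\nu\ge0$ and $\nu_e=\varrho\,d\omega\ge0$ satisfy $\int\zeta P_\pm(t)\,d(\nu-\nu_e)\simeq0$. Then

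$$\int\zeta F\,d\nu\le\int\zeta P_+\,d\nu\simeq\int\zeta F\,d\nu_e+\int\zeta(P_+-F)\,d\nu_e ,$$

and similarly from below. Since $t$ covers less than one period, we obtain

$$-D\,\langle F-P_-\rangle\lesssim\int\zeta F\,d(\nu-\nu_e)\lesssim D\,\langle P_+-F\rangle, \tag{14}$$

where $D=\sup(\zeta\varrho/t')$. Below, $0\le\zeta\le1$, $\zeta=1$ near $\omega_*$, and the support of $\zeta$ is small but fixed.

For Theorem 1, suppose $s_e''(\omega_*)<0$. The convex case follows by reversing signs. By Lemma 2, $\hat k=k(s_e)$, and $\nu=-s''$ is a positive measure near $\omega_*$ for every smoothest $s$. Put $\nu_e=-s_e''d\omega$. Two integrations by parts and Eq. (10) verify the premise of Eq. (14), since differentiation costs only powers of $N$.

The function $b=(\omega-\omega_*)/t$ is smooth and positive, with $b(\omega_*)=NH$. For $|t|\le1$ we have $B_2(t)=t^2-|t|+\frac16$. Therefore $G=\zeta bB_2(t)$ equals $-\zeta|\omega-\omega_*|$ plus a smooth function, and $G''$ equals $-2\delta(\omega-\omega_*)$ plus a smooth function. Equation (10) with $j=0$ then gives

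$$\int G\,d(\nu-\nu_e)=-\int G''u\,d\omega\simeq2u(\omega_*).$$

Apply Eq. (14) with $F=B_2$ and with $\zeta b$ in place of $\zeta$. For a small enough support, $D\le(1+\epsilon)N^2H^2|s_e''(\omega_*)|$. Equation (13) yields

$$-\frac{1+\epsilon}{24}|s_e''(\omega_*)|H^2\lesssim u(\omega_*)\lesssim\frac{1+\epsilon}{12}|s_e''(\omega_*)|H^2 .$$

These are the upper bounds on the deviations in Eq. (5).

For the peak position, center $t$ instead at a point $\omega_0=\omega_*+O(H)$ where $s$ is differentiable. The derivative of $\zeta B_1(t)$ is $-\delta(\omega-\omega_0)$ plus a smooth function, so $\int\zeta B_1(t)\,du'\simeq u'(\omega_0)$. Equation (14) with $F=B_1$ gives

$$|u'(\omega_0)|\lesssim(1+\epsilon)|s_e''(\omega_*)|H/2 .$$

At a maximum, $s_e'(\omega_0)=-|s_e''(\omega_*)|(\omega_0-\omega_*)+o(H)$. Thus $s'$ has the sign of $\omega_*-\omega_0$ when $|\omega_0-\omega_*|$ is slightly above $(\frac12+\epsilon)H$. By concavity, the maximum of $s$ lies between these two points.

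For Theorem 2, take $\nu=s\,d\omega$ and $\nu_e=s_e\,d\omega$. Put $x=(NH/\pi)\sin\pi t$. On the support of $\zeta$, $(\omega-\omega_*)^2$ lies between $(1-\epsilon)x^2$ and $(1+\epsilon)x^2$. The functions

$$F_\pm=\gamma^{-1}\psi\big((1\mp\epsilon)x^2/\gamma^2\big)$$

satisfy the hypothesis of Lemma 3, because $x^2$ is a positive multiple of $1-\cos2\pi t$.

The kernel in Eq. (6) lies between $\zeta F_-$ and $\zeta F_++o(1)$, uniformly in $\omega$. Here we use that $f$ is integrable and decreasing in $|x|$, so that $xf(x)\to0$ at infinity. The $o(1)$ term is harmless because the total weight is bounded.

By dominated convergence, using $|\sin\pi t|\ge2|t|$ for $|t|\le\frac12$, the following limits hold up to errors that vanish with $\epsilon$:

$$NH\langle F_\pm\rangle\to1,\qquad NH\,Q_\varphi F_\pm\to\Theta_\varphi,\qquad \int\zeta F_\pm\,d\nu_e\to s_e(\omega_*).$$

Also $D\le(1+\epsilon)NHs_e(\omega_*)$. Equation (14) therefore confines $S[s]$ asymptotically to the interval (7).

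*What the data miss.* It remains to construct spectra that attain these bounds. Choose a compact interval $E'\subset E$ whose interior contains $\omega_*$ and, for Theorem 1, the set $Z$. Map $E'$ onto $[-1,1]$ by the conformal chart with $\rho=1$ in the ground-state case and by an affine $\xi$ in the thermal case. Take

$$N=[1+\epsilon+o(1)]\,L/\eta\quad\text{or}\quad N=[1+\epsilon+o(1)]\,L/\ln L,$$

respectively. For $E'$ large enough, $H/h$ converges to a number $1+O(\epsilon)$.

The angle $\theta(\omega_*)$ is a nonconstant analytic function of the right endpoint of $E'$, so we may take $\theta(\omega_*)/\pi$ irrational. The integers $N$ for which $N\theta(\omega_*)/2\pi$ is within $\epsilon$ of a prescribed phase $\varphi$ modulo 1 then have bounded gaps. We can thus impose any phase to accuracy $\epsilon$.

**Lemma 4.** *Let $q$ be a fixed polynomial vanishing at $\pm1$. Let $\Phi$ be an even function or measure of period 1 with zero mean and bounded Fourier coefficients. The perturbation*

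$$u=v^{-1}q(\xi)\,\theta'\,\Phi(N\theta/2\pi)\ \text{ on }E',\qquad u=0\ \text{ elsewhere}, \tag{15}$$

*changes the data by a vector $\delta\mathbf g$ with $\|\Sigma^{-1/2}\delta\mathbf g\|\to0$.*

*Proof.* Each $\delta g(\tau_n)$ is a sum, with bounded coefficients, of the integrals

$$I_j=\int_0^\pi e^{-\omega\tau_n}q(\xi)\cos j\theta\,d\theta,\qquad j=N,2N,\dots$$

Up to a constant factor and a sign, these are Chebyshev coefficients.

In the ground-state case, $e^{-\omega\tau_n}=y^n$ has modulus at most 1 throughout the ellipse, so $|I_j|\le ce^{-\eta j}$. In the thermal case, $e^{-\omega\tau_n}q(\xi)$ is entire and bounded by $e^{cr}$ in the ellipse with semiaxis sum $r$, uniformly in $n$. Choosing $r=j$ gives $|I_j|\le(c/j)^j$.

In both cases $|\delta g(\tau_n)|\le\sigma^{1+\epsilon-o(1)}$, and the claim follows from $M=\sigma^{-o(1)}$. ∎

Since $\chi^2[s_e]\le3/2$, the spectrum $s_e+u$ is consistent for small $\sigma$ whenever it is non-negative. We call the points where $N\theta/2\pi$ is an integer *knots*. Near $\omega_*$ their spacing is $[1+o(1)]H$.

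For Theorem 1, take $\Phi=-B_2/N^2$ and write $W=q\theta'/v$ and $A=W\theta'^2/(2\pi^2)$. Since $B_2''=2-2\sum_j\delta(t-j)$, the spectrum $s=s_e+u$ satisfies, on $E'\setminus Z$,

$$s''=(s_e''-A+R)+A\sum_j\delta\Big(\frac{N\theta}{2\pi}-j\Big), \tag{16}$$

$$|R|\le\frac cN\big(|W''|+|W'\theta'|+|W\theta''|\big).$$

We choose

$$q=C\,(1-\xi^2)^3\Big[1-\tfrac14\big(\xi-\xi(\omega_*)\big)^2\Big]^{m}\prod_{z\in Z}\big(\xi-\xi(z)\big)^{p_z}.$$

Each integer $p_z\ge p+2$ is odd exactly when $s_e''$ changes sign at $z$. The constant $C$ is fixed by $A(\omega_*)=(1-\epsilon)s_e''(\omega_*)$. The ratio $A/s_e''$ is then non-negative, bounded, and continuous at $\omega_*$. For a large fixed $m$, it is at most $1-\epsilon/2$ on all of $E'\setminus Z$.

At distance $d$ from an end of $E'$, we have $\theta'=O(d^{-1/2})$ and $W=O(d^{5/2})$, so the three terms bounding $R$ stay finite. At distance $d$ from a point of $Z$, they are $O(d^p)$. Hence $|R|\le c|s_e''|/N$, and $u$ is $C^1$ at the ends of $E'$ and on $Z$.

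For large $N$, both terms in Eq. (16) therefore have the sign of $s_e''$. Any partition admissible for $s_e$ is thus admissible for $s$, so $k(s)\le k(s_e)$. Also $s\ge0$, since $u=O(N^{-2})$ and $s_e$ has a positive lower bound on $E'$. By Lemmas 2 and 4, $s$ is a smoothest spectrum.

Its deviation at $\omega_*$ is

$$u(\omega_*)=-\frac{1-\epsilon}{2}\,s_e''(\omega_*)\,H^2\,B_2\Big(\frac{N\theta(\omega_*)}{2\pi}\Big).$$

Since $B_2(0)=\frac16$ and $B_2(\frac12)=-\frac1{12}$, the phases $0$ and $\frac12$ attain the two bounds in Eq. (5) as $\epsilon\to0$.

At a knot within $O(H)$ of a maximum $\omega_*$, the slope $u'$ jumps from $+|A|H/2$ to $-|A|H/2$, up to $o(H)$. A knot closer to $\omega_*$ than $(\frac12-\epsilon)H$ is therefore the maximum of $s$. The phase lets us place such a knot on either side of $\omega_*$, at distance $[\frac12-O(\epsilon)]H$. This completes the proof of Theorem 1. ∎

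For Theorem 2, take $\Phi(t)=\sum_j\delta(t-j)-1$ and

$$q=C(1-\xi^2)\Big[1-\tfrac14\big(\xi-\xi(\omega_*)\big)^2\Big]^m .$$

Now put $A=q\theta'/v$. As before, $C$ and $m$ can be chosen so that $0\le A\le s_e$ and $A(\omega_*)=(1-\epsilon)s_e(\omega_*)$. The spectrum

$$s=s_e-A+A\sum_j\delta(N\theta/2\pi-j)$$

is positive and consistent. The knots near $\omega_*$ carry weight $[1+o(1)]A(\omega_*)H$ each, and those outside a fixed neighborhood contribute $o(1)$ to $S$. Hence $S[s]$ tends to $s_e(\omega_*)\Theta_\varphi$, up to an error that vanishes with $\epsilon$. The phases $0$ and $\frac12$ complete the proof of Theorem 2. ∎

Theorem 3 follows by the standard two-point argument (see, e.g., Ref. [21]). The two extremal spectra constructed for each quantity do not depend on the data, and they belong to the class over which coverage is required. The total variation distance between the law of their data and that of $s_e$ is at most $\frac12\|\Sigma^{-1/2}\delta\mathbf g\|$, which tends to zero by Lemma 4. For data generated by $s_e$, the interval $I$ therefore contains each of the two extremal values with probability at least $1-\alpha-o(1)$. It contains both, and everything between them, with probability at least $1-2\alpha-o(1)$. ∎

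*Discussion.* At high precision, the data cannot distinguish a smooth spectrum from one whose weight, or whose curvature, has been collected into a comb of spacing $h$. Theorems 1 and 2 show that no larger ambiguity exists. For conditional bars, the extremal spectrum is locally a polygon, with a vertex at $\omega_*$ for one bound and the middle of an edge at $\omega_*$ for the other. This is the origin of the ratio $2:1$.

The threshold 2 in Eq. (2) is immaterial. The proofs need only a threshold of size $\sigma^{-o(1)}$ that $s_e$ passes with a fixed margin. Together with Theorem 3, this means that a finer statistical calibration cannot change the leading-order width in this regime. Errors that decay as $\sigma e^{-\omega_0\tau}$ are covered by the shift $\omega\to\omega-\omega_0$, provided the ground-state spectrum is known to vanish below $\omega_0$.

The results are leading-order asymptotics in $\ln(1/\sigma)$. We have not bounded the corrections, which may be sizable at Monte Carlo precision, and we report no numerical tests. The upper bounds did not use the positivity of $s_e$ throughout $E$, so they also hold for several bands inside $E$, but their sharpness is proved only for a single band. The exact constants for several bands, for unbounded thermal spectra, and for grids with $M$ comparable to $L$ remain open.

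---

[1] A. S. Mishchenko, N. V. Prokof'ev, A. Sakamoto, and B. V. Svistunov, Phys. Rev. B **62**, 6317 (2000).

[2] M. Jarrell and J. E. Gubernatis, Phys. Rep. **269**, 133 (1996).

[3] N. V. Prokof'ev and B. V. Svistunov, JETP Lett. **97**, 649 (2013); arXiv:1304.5198.

[4] O. Goulko, A. S. Mishchenko, L. Pollet, N. Prokof'ev, and B. Svistunov, Phys. Rev. B **95**, 014102 (2017); arXiv:1609.01260.

[5] R. L. Parker and Y.-Q. Song, J. Magn. Reson. **174**, 314 (2005).

[6] S. Lawrence, arXiv:2408.11766.

[7] R. Abbott, S. Fields, W. I. Jay, P. Oare, and M. Saccardi, arXiv:2605.20509.

[8] S. Mutzel and A. Tilloy, arXiv:2606.09791.

[9] C. Lehner, arXiv:2611.24374.

[10] R. Abbott, C. X. Davis, S. Fields, W. I. Jay, P. Oare, and M. Saccardi, arXiv:2611.23982.

[11] D. L. Donoho, Ann. Statist. **16**, 1390 (1988).

[12] N. W. Hengartner and P. B. Stark, Ann. Statist. **23**, 525 (1995).

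[13] M. Kuusela and P. B. Stark, Ann. Appl. Stat. **11**, 1671 (2017); arXiv:1512.00905.

[14] J. G. McWhirter and E. R. Pike, J. Phys. A **11**, 1729 (1978).

[15] M. Bertero, P. Boccacci, and E. R. Pike, Proc. R. Soc. Lond. A **383**, 15 (1982).

[16] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013).

[17] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, 1966).

[18] E. Carneiro, J. Approx. Theory **154**, 90 (2008); arXiv:0809.4049.

[19] E. Carneiro, F. Littmann, and J. D. Vaaler, Trans. Amer. Math. Soc. **365**, 3493 (2013).

[20] J. D. Vaaler, Bull. Amer. Math. Soc. **12**, 183 (1985).

[21] T. T. Cai, M. G. Low, and Y. Xia, Ann. Statist. **41**, 722 (2013); arXiv:1305.5673.
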